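\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\set}[1]{\{#1\}}
\DeclareMathOperator{\conv}{conv}

\begin{document}
\title{Terminal Toric Fano $3$-folds Without a Computer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a proof by hand of Kasprzyk's theorem that there are $634$ toric
Fano $3$-folds with terminal singularities, $233$ of them $\Q$-factorial.
The corresponding polytopes are sorted by the largest determinant of three
vertices. White's theorem on empty tetrahedra then places each of them inside
one of nine explicit polytopes, and the enumeration becomes a count of subsets
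under small symmetry groups.
\end{abstract}
\maketitle

\section{Background and Introduction}

A complete toric $3$-fold $X$ is described by a fan in $N\otimes\Q$, where
$N\cong\Z^3$. It is \emph{Fano} if $-K_X$ is $\Q$-Cartier and ample. This
happens when the fan consists of the cones over the faces of a polytope $P$
whose vertices are the primitive generators of the rays. The singularities of
$X$ are then terminal precisely when the lattice points of $P$ are its vertices
and the origin. As in~\cite{Kas06}, we use the name \emph{Fano polytope} for a
lattice polytope whose only non-vertex lattice point is the origin, lying in
its interior.

Isomorphism classes of terminal toric Fano $3$-folds correspond to Fano
polytopes up to \emph{equivalence}, that is, up to $GL(N)$. The variety is
$\Q$-factorial when $P$ is simplicial, and its Picard number is then the number
of vertices minus three. It is smooth when the vertices of each facet form a
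basis of $N$. See~\cite{CLS11,Kas06} for this standard dictionary. A Fano
polytope is \emph{minimal} if no vertex can be deleted, and \emph{maximal} if
no vertex can be added, so as to give another Fano polytope.

The smooth cases were found by Batyrev~\cite{Bat82} and by Watanabe and
Watanabe~\cite{WW82}. A.~and L.~Borisov classified the
tetrahedra~\cite{BB92}, and found the minimal and maximal polytopes in a
computer search reported in~\cite{Bor00}. The full classification is due to
Kasprzyk~\cite{Kas06}. He bounds the barycentric coordinates of the tetrahedra
by computer and determines the minimal polytopes case by case. A second program
then adds vertices and tests for equivalence. Reznick~\cite{Rez06} and Blanco
and Santos~\cite{BS16} later treated the tetrahedra by hand. The larger
enumerations~\cite{Kas10,BS18} again use a computer, and we know of no earlier
proof of the whole theorem that does not.

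The closest work to ours is~\cite[Section~3]{BS16}. To study a polytope with
five lattice points, Blanco and Santos take an empty tetrahedron of largest
volume and use White's theorem to locate the fifth point. We borrow this idea
and apply it to all the vertices of a Fano polytope at once. We also borrow a
divisibility test from~\cite[Lemma~10]{Rez06}, and the description of
polytopes by directed graphs from~\cite{Hig15}. What we add is that the largest
tetrahedron also solves the equivalence problem. The steps are these:
\begin{itemize}
\item[(i)] Choose three vertices of largest determinant $q$. Only a handful of
points can be further vertices.
\item[(ii)] Deduce that $q\in\set{1,2,3,4,5,7}$, and that the vertices form a
subset of one of nine sets.
\item[(iii)] For $q\geq2$ the chosen triple is essentially unique, so that
equivalences come from a small, explicit group. For $q=1$ the polytopes are
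described by directed graphs on four nodes.
\item[(iv)] Count the orbits.
\end{itemize}
The minimal and maximal polytopes are read off at the end. The only
classification result we assume is White's theorem. The calculations left to
the reader are to draw eight polygons, and to inspect determinants and pairwise
sums in sets of at most fourteen small vectors. Their outcomes are recorded
where they are used.

\begin{thm}[\cite{Kas06}]\label{main}
The toric Fano $3$-folds with terminal singularities fall into $634$
isomorphism classes. Of these, $233$ are $\Q$-factorial, including $18$ smooth
ones, and $401$ are not.

Thirteen are minimal. Twelve of these are $\Q$-factorial, with Picard number
$1$ in eight cases, $2$ in two cases and $3$ in two cases. The polytope of the
thirteenth has five vertices.

Nine are maximal, and their polytopes have $8,8,8,9,10,10,11,12$ and $14$
vertices. The $\Q$-factorial ones among them are the three with $8$ vertices.
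\end{thm}

\section{Locating the Vertices: A Triple of Largest Determinant}

We identify a Fano polytope with its vertex set $V$. Determinants are taken
with respect to $N$ and in absolute value. A lattice polytope is \emph{empty}
if its only lattice points are its vertices. An empty polygon is a triangle or
a parallelogram, and any three of its vertices form an affine basis of the
lattice in its plane. A set \emph{surrounds} the origin if the origin is
interior to its convex hull.

\begin{lem}\label{basic}
Let $V$ be Fano.
\begin{enumerate}
\item[(i)] Two vertices $v\neq\pm w$ extend to a basis of $N$. In particular
$v\not\equiv\pm w$ modulo $nN$ for $n\geq2$.
\item[(ii)] If a sum of three distinct vertices lies in $nN$ with $n\geq3$,
then it is zero.
\item[(iii)] A subset of $V$ is Fano if and only if it surrounds the origin.
\item[(iv)] $V$ is simplicial if and only if every parallelogram in $V$ whose
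plane misses the origin has a \emph{blocker}: a point of $V$ strictly on the
far side of that plane from the origin.
\end{enumerate}
\end{lem}
\begin{proof}
A proper convex combination of points of $V\cup\set0$ is not a vertex, so if it
is a lattice point then it is $0$. This gives (ii). It also shows that linearly
independent vertices span an empty simplex with $0$, which gives (i). Part
(iii) is immediate, and (iv) holds because facets are empty polygons.
\end{proof}

\begin{thm}[White~\cite{Whi64}; see also~\cite{MS84,Rez06}]\label{white}
Let $a,b,c\in N$ have determinant $n\geq1$ and generate the sublattice
$\Lambda$. If $\conv\set{0,a,b,c}$ is empty then, after permuting $a,b,c$, we
have $N=\Lambda+\Z\cdot\frac1n(-a+b+pc)$ for some $p$ prime to $n$.
\end{thm}

Say that such a triple has \emph{weights} $(i,j,k)$ if $\frac1n(ia+jb+kc)$
generates $N/\Lambda$. The theorem has two consequences for any three
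independent vertices of $V$.
\begin{enumerate}
\item[(W1)] Their weights are units modulo $n$, and two of the weights sum to
zero modulo $n$.
\item[(W2)] Written in terms of these vertices, every lattice point has two
coordinates whose sum is an integer.
\end{enumerate}

\begin{defn}
We write $q=q(V)$ for the largest determinant of three vertices of $V$.
\end{defn}

Fix vertices $a,b,c$ of determinant $q$. By Cramer's rule,
\begin{equation}\label{cube}
\text{every vertex }xa+yb+zc\text{ has }|x|,|y|,|z|\leq1.
\end{equation}
Suppose that $q\geq3$. Exchanging $a$ and $b$ in Theorem~\ref{white} replaces
$p$ by $-p$, so we may assume that
\[
N=\Lambda+\Z g,\qquad g=\tfrac1q(-a+b+pc),\qquad 0<p<q/2 .
\]
The function $u=x+y$ maps $N$ onto $\Z$. The coordinates of a lattice point are
either all integers or all non-integers. Let $t$ be the unique lattice point
with $u=1$, $0<x<1$ and $z=1/q$, and put $t'=a+b-t$.

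\begin{prop}\label{key}
Let $q\geq4$, and let $v$ be a vertex other than $a,b,c$.
\begin{enumerate}
\item[(i)] If $u(v)=1$, then $v$ is $t$ or $t'$.
\item[(ii)] If $u(v)=0$, then $v$ is $-c$, $\pm g$ or $\pm(c-g)$.
\item[(iii)] If $u(v)=-1$, then either $p=1$ and $v\in\set{-b,g-b}$, or
$v=-\frac1q(\alpha a+\beta b+\gamma c)$ with $(q,p;\alpha,\beta,\gamma)$ one of
\[
(5,2;1,4,3),\quad(5,2;2,3,1),\quad(7,2;2,5,3),\quad(7,3;3,4,5).
\]
\item[(iv)] If $|u(v)|\geq2$, then $(q,p)=(5,2)$ and $v=-a-b-c$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) The vertices $a,b,v$ form an empty triangle in the plane $u=1$. Hence they
have determinant $1$, and $z=\pm1/q$. Now use~\eqref{cube}.

(ii) If $v\neq-c$, then $c,v$ is a basis of $N\cap\ker u$. Hence $a,c,v$ have
determinant $1$, and $y=\pm1/q$. Use~\eqref{cube} again.

(iii) Write $v=-\frac1q(\alpha a+\beta b+\gamma c)$, where $\alpha+\beta=q$ and
$\alpha,\beta\geq0$. For the moment let $p$ be any unit modulo $q$, so that we
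may assume $\alpha\leq\beta$.

If $\alpha=0$, then $v=-b+\varepsilon c$ with $\varepsilon\in\set{0,\pm1}$. The
triple $a,v,c$ has weights $(-1,-1,p+\varepsilon)$, so $p+\varepsilon\equiv1$
by (W1). Thus $\varepsilon\neq1$. If $\varepsilon=-1$, then $p\equiv2$ and
$a,b,v$ has weights $(-1,-1,-2)$, contrary to (W1). So $v=-b$ and $p\equiv1$.

Now let $\alpha>0$, so that $0<|\gamma|<q$, and put $n=q+\gamma$. The triple
$a,c,v$ has determinant $\beta$. Since $u$ is integral and takes the values
$1,0,-1$ on it, its first and last weights agree. By (W1) its weights can be
taken to be $(1,-1,1)$. The same holds for $b,c,v$, of determinant $\alpha$.
Therefore $N$ contains
\[
\frac{a-c+v}{\beta}=-\frac1q\Bigl(-a+b+\frac n\beta c\Bigr)
\quad\text{and}\quad
\frac{b-c+v}{\alpha}=\frac1q\Bigl(-a+b-\frac n\alpha c\Bigr).
\]
So $n/\beta$ and $n/\alpha$ are integers, congruent to $p$ and $-p$ modulo $q$.
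Their sum $nq/(\alpha\beta)$ is thus divisible by $q$. This gives an integer
$k$ with
\[
0<n=k\alpha\beta<2(\alpha+\beta),\qquad p\equiv k\alpha\pmod q.
\]
In particular $\alpha$ and $\beta$ are coprime, and $\gamma$ is prime to $q$.
In terms of $a,b,v$ the point $c$ has coordinates
$-\frac1\gamma(\alpha,\beta,q)$. By (W2), $\gamma$ divides $2\alpha+\beta$ or
$\alpha+2\beta$; the third alternative, $\gamma\mid q$, forces $\gamma=\pm1$
and is included in these.

If $\alpha=1$, then $\beta\geq3$ and $k\leq2$. For $k=1$ we get $p\equiv1$ and
$v=g-b$. For $k=2$ the number $\gamma=\beta-1$ divides $3$, so $\beta=4$. If
$\alpha=2$, then $k=1$ and the odd number $\gamma=\beta-2$ divides $6$, so
$\beta$ is $3$ or $5$. If $\alpha\geq3$, then $k=1$ and $(\alpha,\beta)$ is
$(3,4)$ or $(3,5)$. The latter fails, since $7$ divides neither $11$ nor $13$.

These are the listed solutions, and all have $0<p<q/2$. Solutions with
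$\alpha>\beta$ have the opposite value of $p$, which our normalisation
excludes.

(iv) By~\eqref{cube}, $v=\delta(a+b)+\varepsilon c$ with $\delta=\pm1$ and
$\varepsilon\in\set{0,\pm1}$. The triples $a,v,c$ and $b,v,c$ have weights
\[
(-2,\delta,p-\delta\varepsilon)\quad\text{and}\quad
(-2,\delta,-p-\delta\varepsilon).
\]
By (W1), $q$ is odd and each of the two last entries is congruent to $2$ or to
$-\delta$. These entries differ modulo $q$, so adding them shows that $q$
divides $2\delta\varepsilon+2-\delta$. As $q\geq5$, this forces $q=5$ and
$\delta=\varepsilon=-1$. Then $p-1\equiv2$ or $1$, so $p=2$.
\end{proof}

The converse direction will be checked in the plane.

\begin{lem}\label{layers}
Let $E\subset\Z^2\times\set{1,0,-1}$ have layers $T,M,B\subset\Z^2$ at heights
$1,0,-1$, where $T$ and $B$ are the vertex sets of empty polytopes (possibly
points or segments). Put $K=\conv(2M\cup(T+B))$. Then $E$ surrounds the origin
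if and only if $0$ is interior to $K$. Suppose in addition that the points of
$2M$ are vertices of $K$, do not lie in $T+B$, and are the only non-zero points
of $2\Z^2$ in $K$. Then $E$ is Fano.
\end{lem}
\begin{proof}
The section of $\conv E$ at height $0$ is $\frac12K$.
\end{proof}

\begin{defn}
A \emph{family} is given by a \emph{core} and a set of \emph{optional points}.
Its \emph{members} are the sets which consist of the core and some optional
points, and which surround the origin.
\end{defn}

\section{Classifying the Polytopes: Large Determinant}\label{large}

For $q\geq4$ we pass to the basis $c-g,g,t$ of $N$, in which $u$ is the last
coordinate. Put
\[
h_0=(1,0,0),\quad h_1=(1,1,0),\quad h_2=(0,1,0),\quad h_{k+3}=-h_k,
\]
with indices modulo $6$. Then $c=h_1$, $g=h_2$ and $t=(0,0,1)$, and the points
in Proposition~\ref{key}(ii) are the $h_k$ with $k\neq1$. The coordinates of
$a$ and $b$ follow from $b-a=qg-pc$ and the definition of $t$.

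Table~\ref{fam} defines six families. The core is $\set{a,b,c,d}$, together
with $h_3$ in family~6. We write $E_i$ for the union of the core and the
optional points of family~$i$. The points $d$ in families $1,2,4,5$ are the
four exceptions in Proposition~\ref{key}(iii). In family~3 we have
$d=-a-b-c$, and in family~6 we have $d=g-b$.

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|c|c|c|l|}
\hline
$i$&$(q,p)$&$a$&$b$&$d$&Optional points\\
\hline\hline
1&$(7,3)$&$(2,-3,1)$&$(-1,1,1)$&$(-1,0,-1)$&$t,h_0,h_2,h_5$\\
2&$(7,2)$&$(1,-3,1)$&$(-1,2,1)$&$(0,-1,-1)$&$t,h_0,h_2,h_5$\\
3&$(5,2)$&$(1,-2,1)$&$(-1,1,1)$&$(-1,0,-2)$&$\pm t,h_2,h_5$\\
4&$(5,2)$&$(1,-2,1)$&$(-1,1,1)$&$(0,-1,-1)$&$\pm t,h_0,h_2,h_5$\\
5&$(5,2)$&$(1,-2,1)$&$(-1,1,1)$&$(0,0,-1)$&$t,t',h_0,h_2,h_3,h_5$\\
6&$(4,1)$&$(0,-1,1)$&$(-1,2,1)$&$(1,-1,-1)$&$t,t',h_0,h_2,h_5$\\
\hline
\end{tabular}
\caption{The families with $q\geq4$.}\label{fam}
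\end{table}

Two symmetries will be needed. In family~3 the map
$\sigma(x,y,z)=(-x,x-z,y)$ acts by $a\mapsto d\mapsto c\mapsto b\mapsto a$ and
$h_2\mapsto t\mapsto h_5\mapsto-t\mapsto h_2$. In family~6 the map
$\tau(x,y,z)=(-x,x+y,x+z)$ exchanges $b$ with $c$, $d$ with $h_3$ and $t'$ with
$h_0$, and fixes the rest of $E_6$.

\begin{prop}\label{sixfam}
Every Fano polytope with $q\geq4$ is equivalent to a member of one of these
six families.
\end{prop}
\begin{proof}
Some vertex has $u<0$. Suppose first that $p=1$, so that $qg=-a+b+c$. Then $V$
contains $-b$ or $g-b$. Since $b$ and $c$ play the same role, $V$ also contains
$-c$ or $g-c$. The sum of $a$ and one point of each kind is $-(q-j)g$, where
$j\leq2$ counts the occurrences of $g$. Lemma~\ref{basic}(ii) forces $q=4$ and
$j=2$. So $V$ contains $g-b$ and $g-c=h_3$, but neither $-b$ nor $-c$, and it
belongs to family~6.

Suppose next that $-a-b-c\in V$. Proposition~\ref{key} applies also to the
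images of $V$ under powers of $\sigma$. But $\sigma$ sends $h_0$, $h_3$, $h_4$
and $(0,-1,-1)$ to $(-1,1,0)$, $(1,-1,0)$, $-b$ and $(0,1,-1)$, none of which
is allowed, and it sends $t'$ to $(0,-1,-1)$. So these five points are absent,
and $V$ belongs to family~3.

Otherwise $V$ contains the point $d$ of family $1$, $2$, $4$ or $5$; if both
$4$ and $5$ apply, choose $4$. Then $a+d=(1,-j,0)$ with $j=3,4,3,2$
respectively, and
\[
a+d+h_4=(0,-j-1,0),\qquad a+d+h_3=(0,-j,0).
\]
Lemma~\ref{basic}(ii) excludes $h_4$, and excludes $h_3$ except in family~5. In
families $1,2,4$ we have $t'\equiv d$ modulo $2N$ and $t'\neq-d$, which
excludes $t'$.
\end{proof}

\begin{lem}\label{rigid}
Each of $E_1,\ldots,E_6$ is Fano, and each core surrounds the origin. Members
of different families are inequivalent. The only equivalences between members
of one family are the identity, the powers of $\sigma$ in family~$3$, and
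$\tau$ in family~$6$.
\end{lem}
\begin{proof}
In families $1$--$5$ the definition of $d$ is a positive relation among
$a,b,c,d$. In family~6 we have $a+2b+3d+h_3=0$. To see that $E_i$ is Fano,
apply Lemma~\ref{layers}, using the first coordinate as height when $i=3$. The
vertices of $K$ are the points of $2M$ together with
\begin{align*}
E_1&:\ (1,-3),(-2,1);&E_2&:\ (1,-4),(-1,1);\\
E_3&:\ \pm(2,1),\pm(1,-2);&E_4&:\ (1,-3),(-1,0),(-1,1);\\
E_5,E_6&:\ (1,-2).
\end{align*}
In each case $K$ contains no further non-zero point of $2\Z^2$.

Let $i\neq3$. Up to sign, $E_i$ consists of $h_0,h_1,h_2$ and four points at
height~$1$. Two of the four, with difference $(r,s,0)$, have determinants
$|s|$, $|r-s|$, $|r|$ with $h_0,h_1,h_2$. Three of the four have determinant
twice the area of their triangle. All other determinants are at most $1$. One
sees that every triple other than $a,b,c$ has determinant at most $5,5,4,3,3$
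for $i=1,2,4,5,6$ respectively. So $q$ is as tabulated, and any equivalence
carries $\set{a,b,c}$ to $\set{a,b,c}$, preserving the weights up to a unit.
For $p\neq1$ the pair $a,b$ is the only one whose weights sum to zero, and
exchanging them changes $p$ to $-p$. Hence $p$ is an invariant and the
equivalence is the identity. For $p=1$ it is the identity or $\tau$. Families
$4$ and $5$ are distinguished by the point $(0,-1,-1)$.

In $E_3$ a triple containing $\pm h_2$ has determinant at most $3$, and by
symmetry so does one containing $\pm t$. Thus the triples of determinant $5$
are exactly the four in the core, and this distinguishes family~3. An
equivalence permutes the core. After composing with a power of $\sigma$ it
fixes $d$, and is then the identity as before.
\end{proof}

\begin{prop}\label{countlarge}
Families $1,\ldots,6$ contain $16,16,6,32,64,24$ equivalence classes, of which
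$16,16,6,24,34,8$ are simplicial.
\end{prop}
\begin{proof}
Any set of optional points may be chosen. Up to symmetry there are six subsets
of a $4$-cycle in family~3, and $2^3\cdot3$ choices in family~6.

Comparing pairwise sums gives all the parallelograms in Table~\ref{par}; there
are none in $E_2$ or $E_3$. By Lemma~\ref{basic}(iv), every member of families
$1$--$3$ is simplicial. In family~4 we must avoid $\set{-t,h_0}$, which leaves
$24$ members. In family~5 we must avoid $\set{t,t'}$, $\set{t',h_3,h_5}$ and
$\set{h_2,h_3}$. Here $h_0$ is free, and the other five points allow $12$
choices without $h_3$ and $5$ with it, giving $34$. In family~6 we must include
$h_2$ and avoid $\set{t,t'}$ and $\set{t,h_0}$. Here $h_5$ is free, and there
are $3$ classes without $t$ and $1$ with it, giving $8$.
\end{proof}

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|l|l|}
\hline
&With a blocker in the core (shown)&The others (all blockers shown)\\
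\hline\hline
$E_1$&$b+h_0=t+h_2$ $[c]$&\\
\hline
$E_4$&$b+h_0=t+h_2$ $[c]$&$c+d=(-t)+h_0$\\
\hline
$E_5$&$b+h_0=t+h_2$ $[c]$,\quad$a+h_2=t'+h_0$ $[c]$&$a+b=t+t'$,\quad$b+d=h_2+h_3$\\
&$b+h_5=t+h_3$ $[a]$,\quad$t+h_0=t'+c$ $[a]$&$a+h_3=t'+h_5$\\
\hline
$E_6$&$t+h_2=t'+h_0$ $[c]$,\quad$b+h_0=t'+c$ $[a]$&$a+b=t+t'$,\quad$a+c=t+h_0$\\
&$t+h_3=t'+h_5$ $[a]$,\quad$t+d=h_0+h_5$ $[a]$&$b+d=c+h_3$ $[h_2]$\\
\hline
\end{tabular}
\caption{The parallelograms, with blockers in brackets.}\label{par}
\end{table}

\section{Classifying the Polytopes: Small Determinant}\label{small}

For $q\leq3$ the bound~\eqref{cube} and Lemma~\ref{basic} already locate the
vertices. We count orbits by Burnside's lemma.

\begin{prop}\label{three}
There are $240$ classes with $q=3$, of which $76$ are simplicial.
\end{prop}
\begin{proof}
Change the signs of a triple of determinant $3$ to obtain $v_1,v_2,v_3$ with
$v_1+v_2+v_3=3g$, $g\in N$. Up to sign, the lattice points
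satisfying~\eqref{cube} with non-integer coordinates are $g$, $g-v_i$, $v_i-2g$
and $2g$. Lemma~\ref{basic}(i) excludes the last two kinds. An integer point
with two equal coordinates is congruent modulo $3N$ to $0$ or to some
$\pm v_i$. So the only possible vertices are
\[
\pm v_i,\qquad\pm g,\qquad\pm(g-v_i),\qquad v_i-v_j .
\]

\emph{Case A: no difference $v_i-v_j$ is a vertex.} Take coordinates in which
$g=(0,0,1)$ and the $v_i$ are $g+h_1$, $g+h_3$, $g+h_5$, with $h_k$ as before.
As in Lemma~\ref{rigid}, the $v_i$ form the only triple of determinant at least
$3$, up to signs. Equivalences therefore lie in the group $S_3\times\set{\pm1}$
acting on the $v_i$. By Lemma~\ref{basic}(ii), $V$ contains neither all the
$v_i$ nor all the $-v_i$. Put
\[
a=-g+h_0,\qquad b=g+h_1,\qquad c=g+h_5 .
\]
Up to the group there are two possible cores, each with a stabiliser of
order two:
\begin{align*}
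\text{7a}:&\ \set{a,b,c},&&g\mapsto g,\quad h_k\mapsto h_{-k};\\
\text{7b}:&\ \set{a,b,c,-b},&&g\mapsto-g,\quad h_k\mapsto h_{5-k}.
\end{align*}
The optional points are $\pm g,h_0,\ldots,h_5$. Let $E_7$ consist of all twelve
points. It is Fano by Lemma~\ref{layers}, with $K$ the hexagon on the $2h_k$.

We apply the same lemma to decide which sets surround the origin. In family 7a
the set $T+B$ contains $h_0+h_1$ and $h_0+h_5$, and lies in the cone on
$h_1,h_5$. So the condition is that $V$ contains $h_3$, or both $h_2$ and
$h_4$. There are $160$ such sets, $48$ of them symmetric, and so $104$ classes.
In family 7b the set $T+B$ also contains $h_4+h_5$, and lies in the half-plane
containing $h_4,h_5,h_0,h_1$. So the condition is that $V$ contains $h_2$ or
$h_3$. There are $192$ such sets, $8$ of them symmetric, and so $100$ classes.

Up to the symmetry of 7a, the parallelograms in $E_7\setminus\set{-b}$ are
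\begin{gather*}
b+h_5=c+h_1\ [a],\qquad b+h_5=g+h_0\ [c],\\
b+(-g)=h_0+h_2\ [a],\qquad a+g=h_1+h_5\ [b],
\end{gather*}
which are blocked by the core, and the following, with all blockers shown:
\begin{gather*}
a+b=h_0+h_1,\qquad b+h_3=g+h_2,\qquad a+h_2=(-g)+h_1,\\
b+h_4=c+h_2\ [g,h_3].
\end{gather*}
So a member of 7a is simplicial when it contains none of
\[
\set{h_0,h_1},\ \set{h_0,h_5},\ \set{g,h_2,h_3},\ \set{g,h_3,h_4},\
\set{-g,h_1,h_2},\ \set{-g,h_4,h_5},
\]
and contains $g$ or $h_3$ if it contains $\set{h_2,h_4}$. There are five
allowed subsets of $\set{h_0,h_1,h_5}$, or four up to symmetry. If $h_2$ and
$h_4$ are absent, then $h_3$ is present and $\pm g$ are free, giving $16$
classes. If just one is present, then $h_3$ is present and $g$ is not, giving
$5+3$ classes according as $-g$ is absent or present. If both are present, then
so is exactly one of $g$ and $h_3$, giving $2(4+2)$ classes. The total is $36$.

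In 7b the point $-b$ blocks $a+h_4=(-g)+h_5$, which removes the condition on
$\set{-g,h_4,h_5}$. The other conditions remain, and we must add their images
under the symmetry of 7b. Thus $V$ meets the path $h_1,h_0,h_5,h_4$ in one of
its eight subsets without adjacent points. If $h_2$ and $h_3$ are both present,
then $\pm g$ are absent, giving $5$ classes. If just one is present, say $h_2$,
the remaining conditions are that $h_1$ excludes $-g$ and that $h_4$ requires
$g$. This gives $3\cdot4+4\cdot2+1=21$ classes. The total is $26$.

\emph{Case B: some difference, say $v_1-v_2$, is a vertex.} The other
differences are congruent to $\pm(v_1-v_2)$ modulo $3N$, and
$g-v_3\equiv v_1-v_2$ modulo $2N$. So the only possible difference besides
$v_1-v_2$ is its negative, and $\pm(g-v_3)$ are absent. Use the basis $e_1=g$,
$e_2=g-v_1$, $e_3=g-v_2$, and put $s=v_3=e_1+e_2+e_3$. The vertices are now
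among $\pm e_i$, $\pm s$ and $e_i-e_j$. They include at least one of $\pm s$,
and at least one of each pair $\pm(e_i-e_j)$. For $\set{i,j,k}=\set{1,2,3}$ we
have
\[
s+(e_i-e_j)+(e_i-e_k)=3e_i,\qquad -s+(e_i-e_k)+(e_j-e_k)=-3e_k .
\]
So $V$ cannot contain all of $e_i-e_j$, $e_j-e_k$, $e_i-e_k$. After
renumbering, the differences in $V$ are exactly $f_i=e_i-e_{i+1}$, with indices
modulo $3$. Thus $V$ lies in $E_8=\set{f_i,\pm e_i,\pm s}$. This set is Fano by
Lemma~\ref{layers}: the vertices of $K$ outside $2M$ are $(1,2)$ and $(-2,-1)$.

The triples of determinant $3$ in $E_8$ are the $\set{\pm s,f_i,f_j}$, and all
others have smaller determinant. In particular Cases A and B are disjoint. An
equivalence permutes the $f_i$ and sends $s$ to $\pm s$. Since
$e_1=\frac13(s+f_1-f_3)$ must go to a lattice point, the sign is that of the
permutation. The resulting group of order six acts simply transitively on the
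six optional points $\pm e_i$.

Family 8a has core $\set{f_1,f_2,f_3,s}$ and group of order three, and its
members must contain some $-e_i$. It has $(56+2\cdot2)/3=20$ classes. Family 8b
has core $\set{f_1,f_2,f_3,\pm s}$, and has $(64+2\cdot4+3\cdot8)/6=16$
classes. Up to symmetry the parallelograms are $s+(-e_1)=e_2+e_3$, blocked by
$f_3$, and $f_2+f_3=e_2+(-e_1)$, which has no blocker. So a simplicial member
is one containing none of the three disjoint pairs $\set{e_{i+1},-e_i}$. There
are $(19+2\cdot1)/3=7$ such classes in 8a, and $(27+2\cdot3+3\cdot3)/6=7$ in
8b.

Altogether there are $104+100+20+16=240$ classes, of which $36+26+7+7=76$ are
simplicial.
\end{proof}

\begin{prop}\label{two}
There are $183$ classes with $q=2$, of which $37$ are simplicial and $2$ are
smooth.
\end{prop}
\begin{proof}
Take $a,b,c=2e_1,2e_2,2e_3$, so that $N$ consists of the integer vectors whose
coordinates have equal parity. An even vector is congruent modulo $2N$ to one
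of $0,a,b,c$. By~\eqref{cube} and Lemma~\ref{basic}(i), $V$ lies in the set
$E_9$ of six \emph{axis points} $\pm2e_i$ and eight \emph{corners}
$(\pm1,\pm1,\pm1)$ of a cube. This is the rhombic dodecahedron
$|x_i|+|x_j|\leq2$ $(i\neq j)$, which is Fano. Its only triples of determinant
greater than $1$ consist of one point on each axis, so equivalences are
symmetries of the cube.

Let $k$ be the number of axes on which $V$ has two points. Put
$o=(-1,-1,-1)$, and let $n_i=o+2e_i$. The following table gives the axis
points, the corners needed to surround the origin, and the number of classes.
\begin{center}\small
\begin{tabular}{|c|l|l|l|}
\hline
$k$&Axis points&Corners needed&Classes\\
\hline\hline
3&all&none&$1+1+3+3+6+3+3+1+1=22$\\
2&all but $-2e_3$&one with $x_3=-1$&$(240+2\cdot2+3\cdot12+2\cdot56)/8=49$\\
1&$\pm2e_1,2e_2,2e_3$&one with $x_2=x_3=-1$&$(192+8+48+8)/4=64$\\
0&$2e_1,2e_2,2e_3$&$o$, or all three $n_i$&$(144+3\cdot40+2\cdot12)/6=48$\\
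\hline
\end{tabular}
\end{center}
The conditions are sufficient, noting that $n_1+n_2+n_3=o$. If they fail, some
$x_i$ or $x_i+x_j$ is non-negative on $V$. The first row counts sets of corners
by size. The others apply Burnside's lemma to the stabiliser of the axis
points. For $k=2$ the terms come from the identity, the quarter turns, the
three non-trivial sign changes of $x_1,x_2$, and the diagonal reflections. For
$k=1$ they come from the identity, $x_1\mapsto-x_1$, $x_2\leftrightarrow x_3$
and their product. For $k=0$ the group is $S_3$.

Up to symmetry, the parallelograms of $E_9$ and their blockers are
\begin{align*}
(2,0,0)+(0,2,0)&=(1,1,1)+(1,1,-1),\\
(1,1,1)+(-1,-1,1)&=(1,-1,1)+(-1,1,1)&&[(0,0,2)],\\
(2,0,0)+(-1,1,1)&=(0,2,0)+(1,-1,1)&&[(0,0,2),(1,1,1)].
\end{align*}
Call a face of the cube \emph{capped} if its axis point is in $V$. Then $V$ is
simplicial exactly when the following hold.
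\begin{enumerate}
\item[(S1)] An edge between two capped faces does not have both ends in $V$.
\item[(S2)] An uncapped face does not have all four corners in $V$.
\item[(S3)] If a corner lies on exactly one uncapped face, and its two
neighbours on that face are in $V$, then it is in $V$.
\end{enumerate}

For $k=3$ the corners in $V$ are pairwise non-adjacent. They form the empty
set, a point, a pair of one of two kinds, a triangle or a tetrahedron: $6$
classes.

For $k=2$ the bottom face contributes a single corner or an edge. The top
corners are non-adjacent and do not lie above these: $4+2=6$ classes.

For $k=1$ let $A,B,C,D\subset\set{\pm1}$ record the first coordinates of the
corners in $V$ with $(x_2,x_3)=(-1,-1),(1,-1),(-1,1),(1,1)$. Condition (S1)
says that $|D|\leq1$ and that $D$ is disjoint from $B\cup C$. If $|A|=2$, then
(S2) and (S3) give $B=C=\emptyset$, and there are $2$ classes. Otherwise take
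$A=\set1$. Each of $B$ and $C$ is then $\emptyset$, $\set1$ or $\set{\pm1}$,
and the six unordered pairs allow $3,2,2,1,1,1$ choices of $D$. This makes $12$
classes in all.

For $k=0$, (S1) says that $-o$ excludes every $-n_i$. Conditions (S2) and (S3)
say that any two of the $n_i$ exclude $o$ and require the negative of the
third. So one class has as corners the six points $\pm n_i$. The others contain
$o$, and there are $4+1$ with no $n_i$ and $6+1$ with one $n_i$; in each sum
the last term is the class containing $-o$. This makes $13$ classes.

The totals are $22+49+64+48=183$ and $6+6+12+13=37$. A simplicial $V$ is smooth
when no three axis points form a facet, that is, when $V$ contains every corner
lying on three capped faces. For $k\geq1$ this violates (S1). For $k=0$ it
leaves the two classes containing $-o$.
\end{proof}

\begin{prop}\label{one}
There are $53$ classes with $q=1$. Of these, $16$ are simplicial, and all $16$
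are smooth.
\end{prop}
\begin{proof}
Here $a,b,c$ is a basis, and we are free to change its signs. By~\eqref{cube}
and Lemma~\ref{basic}(i), a vertex is determined up to sign by which of its
coordinates are non-zero. If $a+b+c$ is a vertex, the bound on determinants
excludes differences such as $a-b$, and one of $a+b$, $b+c$, $a+c$. If no
vertex has three non-zero coordinates, we can choose signs so that those with
two are differences. Indeed the only obstruction would be a triple
$a-b,b-c,a+c$, which has determinant $2$. Either way $V$ lies in a root system
\[
A_3=\set{e_i-e_j: 1\leq i,j\leq4,\ i\neq j}
\]
generating $N$. Deleting the two points on one axis from $E_9$ leaves twelve
points with $q=1$, which must therefore be $A_3$. So $A_3$ is Fano, has $q=1$,
and embeds in $E_9$.

Regard $e_i-e_j$ as an arrow $ij$. Then $V$ is a directed graph on four nodes,
and it surrounds the origin exactly when it is strongly connected. A bijection
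between two such sets is an equivalence when it preserves linear relations. The
parallelograms are $\set{ik,il,jk,jl}$, which has no blocker, and
$\set{ij,jl,ik,kl}$, whose only blocker is $il$. Call an edge \emph{double} if
it carries both arrows, and consider the underlying graph.

\emph{A tree.} Every edge is double, and $V$ is an octahedron: $1$ class,
which is simplicial.

\emph{A triangle with a pendant edge.} The pendant edge is double, and the
number of double edges in the triangle determines $V$: $4$ classes, all
simplicial.

\emph{A $4$-cycle.} The single arrows point the same way round, and the number
of double edges determines $V$: $5$ classes. The simplicial ones are the $2$
with at most one double edge.

\emph{A $4$-cycle with a chord.} The ends of the chord are joined by three
routes: the chord and two paths. Mark each edge $+$, $-$ or $\pm$ according to
its arrows along the route. Equivalences may exchange the edges of a path,
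exchange the paths, and reverse all signs. Each path has one of the five types
$(+,+)$, $(+,\pm)$, $(\pm,\pm)$, $(-,\pm)$, $(-,-)$. Of the $15\cdot3$ choices,
$6$ allow travel in one direction only, and $3$ of the rest are fixed by
reversal. So there are $(39+3)/2=21$ classes.

If both paths have a double edge, there is an unblocked parallelogram. So in a
simplicial $V$ we may take the first path to be $(+,+)$. The remaining
condition is that the chord can be travelled forwards whenever the second path
can. For the five types of second path this leaves $1,1,2,3,2$ classes, or $9$
in all.

\emph{The complete graph.} The group is that of $A_3$, namely
$S_4\times\set{\pm1}$, acting on $3^6$ directed graphs. The identity, a
transposition, a double transposition, a $3$-cycle and a $4$-cycle fix
$729,27,9,9,3$ of them, and their negatives fix $1,27,81,1,3$. So there are
$(1008+432)/48=30$ orbits. Up to reversal, a graph that is not strongly
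connected either has a node with no incoming arrow, or consists of two double
edges with all other arrows running from one to the other. The first kind is
determined by the graph on the other three nodes, and gives $7$ orbits. The
second gives $1$. This leaves $22$ classes.

Each of these contains a directed $4$-cycle. This is clear if all edges are
double. Otherwise a single arrow lies on a directed $4$-cycle or triangle, and
the fourth node can be inserted into a triangle since it has arrows both to and
from it. Label the cycle $12,23,34,41$ so that $13$ and $24$ are also arrows.
Then $\set{12,24,13,34}$ is a facet unless $14$ is an arrow, in which case
$\set{13,14,23,24}$ is a facet. So none of the $22$ is simplicial.

The totals are $1+4+5+21+22=53$ and $1+4+2+9=16$. As $q=1$, simplicial implies
smooth.
\end{proof}

\section{Completing the Classification}

\begin{lem}\label{smooth}
A smooth Fano polytope has $q\leq2$.
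\end{lem}
\begin{proof}
Let $P$ be smooth. Every lattice point $w$ is a non-negative integer
combination of the vertices of a facet, so $\min\set{r\geq0:w\in rP}$ is an
integer. If $q\geq3$, there is a lattice point $w=xa+(1-x)b+\frac2qc$ with
$0<x<1$. It lies in $(1+\frac2q)P$, hence in $P$, and so is a vertex. But then
$a,b,w$ form an empty triangle in the plane $u=1$ and have determinant $2$,
which is impossible.
\end{proof}

\begin{prop}\label{minimal}
The minimal Fano polytopes are eight tetrahedra, two simplicial polytopes with
five vertices, two octahedra, and one non-simplicial polytope with five
vertices.
\end{prop}
\begin{proof}
A minimal polytope is in particular a minimal member of its family. The cores
of families $1$--$5$ give five tetrahedra. The core of family~6 properly
contains the Fano tetrahedron $\set{a,b,d,h_3}$.

Family 7a gives the tetrahedron $\set{a,b,c,h_3}$. In its other minimal member
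$c$ is redundant, since $a+b+h_2+2h_4=0$. Up to symmetry, every member of 7b
properly contains one of 7a. In 8a we may assume $-e_1\in V$, and then $f_3$ is
redundant, since $s+3(-e_1)+2f_1+f_2=0$. The core of 8b is a minimal simplicial
polytope with five vertices.

Let $q=2$. The case $k=3$ gives an octahedron. For $k=1,2$ one corner and three
of the axis points already surround the origin. For $k=0$ we get the
tetrahedron containing $o$. If instead all $n_i$ are present, then $2e_1$ is
redundant, since $n_1+n_2+2e_3=n_1+n_3+2e_2=0$.

Let $q=1$. The first three graphs give an octahedron, a simplicial polytope
with five vertices, and a tetrahedron. In the fourth, choose a direction of
travel on each route, not all the same. Either the paths form a directed
$4$-cycle, or they both oppose the chord. The latter gives one minimal polytope
with five vertices, which is not simplicial. The complete graph always contains
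a directed $4$-cycle.
\end{proof}

\begin{prop}\label{maximal}
The maximal Fano polytopes are $E_1,\ldots,E_9$. Only $E_1$, $E_2$ and $E_3$
are simplicial.
\end{prop}
\begin{proof}
Each $E_i$ is Fano, and every Fano polytope embeds in one of them. The pairs
$(q,|E_i|)$ are
\[
(7,8),\ (7,8),\ (5,8),\ (5,9),\ (5,10),\ (4,10),\ (3,12),\ (3,11),\ (2,14).
\]
A proper embedding increases the size and cannot decrease $q$. So we need only
exclude embeddings of $E_3$ in $E_4$ or $E_5$, of $E_4$ in $E_5$, and of $E_8$
in $E_7$. Up to signs, $E_3$ and $E_8$ have several triples of determinant $q$,
whereas $E_4$, $E_5$ and $E_7$ have just one. An embedding of $E_4$ in $E_5$
would preserve $\set{a,b,c}$ and so be the identity, but $E_4\not\subset E_5$.
Finally, we saw that $E_1,E_2,E_3$ are simplicial, and that each of the others
has a parallelogram without a blocker.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
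The number $q$ is invariant under equivalence. Sections~\ref{large}
and~\ref{small}, together with Lemma~\ref{smooth}, give the first three rows of
Table~\ref{totals}. Propositions~\ref{minimal} and~\ref{maximal} give the
remaining assertions.
\end{proof}

\begin{table}[ht]
\centering
\begin{tabular}{|r|cccccc|c|}
\hline
$q$&1&2&3&4&5&7&Total\\
\hline\hline
Polytopes&53&183&240&24&102&32&634\\
Simplicial&16&37&76&8&64&32&233\\
Smooth&16&2&0&0&0&0&18\\
Minimal&4&2&2&0&3&2&13\\
Maximal&0&1&2&1&3&2&9\\
\hline
\end{tabular}
\caption{The Fano polytopes, by largest determinant.}\label{totals}
\end{table}

\end{document}
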